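\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title{Cycle counts of the interchange process and the backward equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the edges of the complete graph $K_n$ act by random transpositions.
Berestycki and Kozma expressed the mean number of $k$-cycles at time $t$
through an incomplete Beta function, using the characters of the symmetric
group. We prove their formula directly from the backward equation. The
computation uses only the product rule and three geometric sums. It treats
all $k$ together and applies to any initial permutation. The Beta function
appears as a binomial tail, so the sharp transition of the mean from $0$ to
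$1/k$ follows from Chernoff's bound.
\end{abstract}

\section{Introduction and main results}

Let $\sigma_t$ be the interchange process on the complete graph $K_n$: the
Markov chain on $S_n$ which jumps from $\sigma$ to $\tau\sigma$ at rate $1$
for each transposition $\tau$. Write $s_k(t)$ for the number of $k$-cycles of
$\sigma_t$. We use $\E_\sigma$ when the chain starts from $\sigma$, and drop
the subscript when it starts from the identity.

The purpose of this note is to give an elementary proof of the main theorem
of Berestycki and Kozma \cite[Theorem 1]{BK}.

\begin{thm}\label{T:exact}
For $1\le k\le n$ and $t\ge0$, put $x=e^{-kt}$ and
$\phi(y)=y^{n-k}(1-y)^{k-1}$. Then
\[
  \E(s_k(t))=\binom nk\left[\frac1k\,x\phi(x)+\int_x^1\phi(y)\,dy\right].
\]
\end{thm}

The argument in \cite{BK} starts from the expansion of the number of
$k$-cycles in irreducible characters, due to Alon and Kozma \cite{AK}. It
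evaluates each term by Schur's lemma, Frobenius' formula and the hook-length
formula, separately for $k\le n/2$ and $k>n/2$, and then resums an
alternating series. Hultman \cite[\S4]{Hultman} shortened the first step by
means of the characteristic map and the Murnaghan--Nakayama rule. His
argument followed by the computation in \cite{BK} is the simplest earlier
proof that we know of. None of these tools is needed here. We write down the
answer for every initial permutation and check that it solves the backward
equation.

To state that answer, fix $\sigma\in S_n$ and mark each vertex independently
with probability $1-x$. Let $B_\sigma$ be the total length of the cycles of
$\sigma$ that contain a mark, and let $\P_x$ be the law of the marks.

\begin{thm}\label{T:general}
For $\sigma\in S_n$, $1\le k\le n$ and $t>0$, put $x=e^{-kt}$. Then
\[
  k\,\E_\sigma(s_k(t))=\P_x(B_\sigma>k)+\frac{\P_x(B_\sigma=k)}{1-x}.
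\]
\end{thm}

When $\sigma$ is the identity, $B_\sigma$ is binomial and this is
Theorem~\ref{T:exact}.

The proof is self-contained, but its ingredients have a history. Describing
a transposition as a split or a merge of cycles is classical; see
\cite{GJ,Schramm}. The marks are the ghost field familiar from percolation
\cite{AB}. The generating function \eqref{E:F} below was suggested by the
operator formalism of Okounkov and Pandharipande \cite{OP}. Its factors $f_j$
are deformed power sums, and Sergeev and Veselov \cite[Theorem 1]{SV} showed,
in much greater generality, that substituting such sums turns the
split-merge operator into a differential operator. Lemma~\ref{L:key} is an
identity of this type, in variables which make it easy to check by hand.
Finally, the case $k=n$ of Theorem~\ref{T:general} is equivalent to the
formula for one-part double Hurwitz numbers, which Goulden, Jackson and Vakil
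\cite[\S3.1]{GJV} proved with characters.

The binomial form also gives a short proof of the sharp transition found in
\cite{BK}, with explicit constants.

\begin{thm}\label{T:trans}
For $1\le k<n$, define $t_{n,k}$ by $e^{-kt_{n,k}}=(n-k)/(n-1)$. Then for all
$t\ge0$,
\[
  \Big|\E(s_k(t))-\frac1k\indic{t>t_{n,k}}\Big|
  \le\frac{2n}{k^2}
  \exp\Big\{-\frac{n-k}{3}\min\{k^2(t-t_{n,k})^2,1\}\Big\}.
\]
\end{thm}

This contains \cite[Theorem 2]{BK}, where the prefactor is a constant times
$n^{3/2}k^{-3/2}(n-k)^{-1/2}\ge n/k^2$. The two applications in \cite{BK}, to
the giant cycles of \cite{Schramm} and the slowdown transition of \cite{BD},
use characters only through Theorems~\ref{T:exact} and~\ref{T:trans}. Their
derivations there therefore become free of representation theory as well.

\section{Proofs}

\subsection{Preliminaries}

The generator of the chain is
$Lg(\sigma)=\sum_\tau\big(g(\tau\sigma)-g(\sigma)\big)$, where $\tau$ runs
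over all transpositions. For $0<y<x<1$ define the positive quantities
\[
  f_j=x^j+y^j-x^jy^j,\qquad
  h=\frac1{1-x}-\frac1{1-y}=\frac{x-y}{(1-x)(1-y)},
\]
and let
\begin{equation}\label{E:F}
  F(\sigma)=h\prod_c f_{|c|}.
\end{equation}
Here $c$ runs over the cycles of $\sigma$, including fixed points, and $|c|$
is the length of $c$. Write $D_x=x\,\partial_x$ and $D_y=y\,\partial_y$.

\begin{lemma}\label{L:key}
$LF=-D_xD_yF$.
\end{lemma}

\begin{proof}
Put $u_j=x^j(1-y^j)$ and $v_j=y^j(1-x^j)$, so that $D_xf_j=ju_j$ and
$D_yf_j=jv_j$. For $i+j=m$, multiplying out gives
\begin{align}
  u_iv_j&=x^iy^j-x^iy^m-x^my^j+x^my^m,\label{E:uv}\\
  f_if_j-f_m&=u_iv_j+u_jv_i.\label{E:ff}
\end{align}
Let $R_m=\sum_{i=0}^{m-1}u_iv_{m-i}$, and note that the term $i=0$ is zero.

We first compute $LF$. Two distinct cycles $c,c'$ are merged by $|c||c'|$
transpositions. The remaining transpositions have the form
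$(a\;\,\sigma^i(a))$, with $a$ in a cycle $c$ and $0<i<|c|$, and each has two
such descriptions. This transposition splits $c$ into cycles of lengths $i$
and $|c|-i$. Applying \eqref{E:ff} to every merge and every split, we get
\begin{equation}\label{E:LF}
  -\frac{LF}{F}
  =\sum_{c\ne c'}\frac{|c|\,u_{|c|}}{f_{|c|}}\cdot
                 \frac{|c'|\,v_{|c'|}}{f_{|c'|}}
   -\sum_c\frac{|c|\,R_{|c|}}{f_{|c|}},
\end{equation}
where the first sum is over ordered pairs. On the other hand $D_xD_yh=0$, so
the product rule gives
\begin{equation}\label{E:DF}
  \frac{D_xD_yF}{F}
  =\sum_{c\ne c'}\frac{|c|\,u_{|c|}}{f_{|c|}}\cdot
                 \frac{|c'|\,v_{|c'|}}{f_{|c'|}}
   +\sum_c\frac{D_xD_y(hf_{|c|})}{hf_{|c|}}.
\end{equation}

Comparing \eqref{E:LF} with \eqref{E:DF}, it remains to show that
$D_xD_y(hf_m)=-mhR_m$. Sum \eqref{E:uv} over $0\le i<m$. The first three
terms give geometric sums, and since $x^m-y^m=u_m-v_m$,
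\begin{align*}
  R_m&=\frac{y(u_m-v_m)}{x-y}-\frac{v_m}{1-x}-\frac{y\,u_m}{1-y}+mx^my^m\\
     &=\frac1h\left[\frac{y\,u_m}{(1-y)^2}-\frac{x\,v_m}{(1-x)^2}\right]
       +mx^my^m.
\end{align*}
As $D_xh=x/(1-x)^2$ and $D_yh=-y/(1-y)^2$, we conclude that
\[
  D_xD_y(hf_m)
  =\frac{mx\,v_m}{(1-x)^2}-\frac{my\,u_m}{(1-y)^2}-hm^2x^my^m
  =-mhR_m.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{T:exact} and \ref{T:general}}

\begin{proof}[Proof of Theorem \ref{T:general}]
The cycles of $\sigma$ contribute independently to $B_\sigma$. A cycle of
length $j$ contributes $0$ with probability $x^j$ and $j$ otherwise, so its
contribution has generating function $x^j+(1-x^j)y^j=f_j$. Hence
$F(\sigma)=h\sum_b\P_x(B_\sigma=b)\,y^b$, and the coefficient of $y^k$ in
this power series is
\[
  H(\sigma,x)=\frac{\P_x(B_\sigma=k)}{1-x}-\P_x(B_\sigma\le k).
\]
Taking the coefficient of $y^k$ in Lemma~\ref{L:key} gives
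$LH=-kx\,\partial_xH$. In other words, $g_t(\sigma)=1+H(\sigma,e^{-kt})$
solves the backward equation $\partial_tg_t=Lg_t$ for $t>0$.

To find the initial value, let $x\to1$. The event $B_\sigma=k$ requires at
least one mark, and two or more marks have probability $O((1-x)^2)$. A single
mark gives $B_\sigma=k$ exactly when it lies in a $k$-cycle. Also
$\P_x(B_\sigma\le k)\to1$. So as $t\to0$, $g_t(\sigma)$ tends to the number
$g_0(\sigma)$ of vertices in $k$-cycles of $\sigma$. The backward equation is
a finite linear system of differential equations, and therefore
\[
  g_t(\sigma)=(e^{tL}g_0)(\sigma)=k\,\E_\sigma(s_k(t)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exact}]
For the identity permutation, $B=B_{\mathrm{id}}$ is the number of marks, so
$\P_x(B=k)=\binom nk(1-x)\phi(x)$. Since $\frac1{1-x}=1+\frac x{1-x}$,
Theorem~\ref{T:general} reads
\begin{equation}\label{E:binomial}
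  k\,\E(s_k(t))=\binom nk x\phi(x)+\P_x(B\ge k),
\end{equation}
and this extends to $t=0$ by continuity. Now give the vertices independent
uniform labels in $[0,1]$ and mark those whose label exceeds $x$. Then
$B\ge k$ if and only if the $k$th largest label exceeds $x$. That label has
density $n\binom{n-1}{k-1}\phi=k\binom nk\phi$, so
$\P_x(B\ge k)=k\binom nk\int_x^1\phi(y)\,dy$. Dividing \eqref{E:binomial} by
$k$ proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{T:trans}}

Keep the notation of \eqref{E:binomial}, and put $m=n-k$ and
$\delta=k(t-t_{n,k})$. Let $W$ be the number of unmarked vertices among the
first $n-1$. It is binomial with mean $(n-1)x=me^{-\delta}$, and
$\binom nk\phi(x)=\frac nk\P_x(W=m)$. Moreover $B\ge k$ implies $W\le m$,
while $B<k$ implies $W\ge m$. Thus \eqref{E:binomial} gives
\[
  \big|k\,\E(s_k(t))-\indic{\delta>0}\big|
  \le\Big(1+\frac nk\Big)\times
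  \begin{cases}
    \P_x(W\le m)&\text{if }\delta\le0,\\
    \P_x(W\ge m)&\text{if }\delta>0.
  \end{cases}
\]
In both cases, Markov's inequality for $e^{\delta(W-m)}$ bounds the
probability by
\[
  e^{-\delta m}\big(1+x(e^\delta-1)\big)^{n-1}
  \le\exp\{-m(e^{-\delta}-1+\delta)\}.
\]
The function $e^{-\delta}-1+\delta$ is at least
$\delta^2/2-\delta^3/6\ge\delta^2/3$ for $\delta\le1$, and is increasing for
$\delta\ge1$. It is therefore at least $\frac13\min\{\delta^2,1\}$ for all
$\delta$. Since $1+n/k\le2n/k$, the theorem follows.\qed

\end{document}
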